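# Coupling tunable from zero to the deep-strong regime at fixed atomic and cavity frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simulator of the quantum Rabi model should let the coupling vary while the atomic and cavity frequencies stay fixed. Existing ultrastrong designs establish this only after the atom has been truncated to two levels. We design a circuit of three dc-SQUIDs in which it holds for the untruncated Hamiltonian, with a proved error. A closed-form flux law sweeps the coupling through zero and into the deep-strong regime, conserves parity exactly, and cancels the leading effect of the higher atomic levels. We bound the deviation from the Rabi model for the spectrum and for arbitrarily fast switching, and extend the spectral bound to many atoms. We also estimate the sensitivity to noise.

## I. Introduction

Circuit quantum electrodynamics has reached the deep-strong regime, where the coupling $g$ exceeds the cavity frequency $\omega_c$ [1]. Quantum memories [2] and simulations of relativistic motion [3] need more than a large coupling. They need to vary it without changing the rest of the Hamiltonian.

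Several circuits address this need. The tunable-coupling transmon holds its frequency fixed well below the ultrastrong regime [4]. Peropadre *et al.* proposed a switchable ultrastrong coupler and analyzed it by projection on two qubit states [5]. Janzen *et al.* tuned a flux qubit in a waveguide from decoupled to nearly ultrastrong coupling, with a qubit gap that moves with the coupler flux [6]. He and Zhou posed the fixed-frequency problem directly and treated it perturbatively for two dc-SQUIDs in series [7]. With their parameters, $g$ reaches about $0.1\omega_c$ before longitudinal terms matter, and a third level is nearly degenerate with the excited state.

Fixing the parameters of a projected Hamiltonian does not fix those of the circuit. Virtual transitions to the discarded levels renormalize the spectrum [8, 9]. Tomonaga recently found that the Rabi parameters of a flux-qubit circuit must be refitted, and that systematic deviations can survive the fit [10]. In the circuit of Ref. [7], the discarded levels lower the cavity frequency by a factor of ten (Appendix C). We know of no earlier tunable design whose agreement with a fixed-frequency Rabi model is established for the full Hamiltonian up to $g\gtrsim\omega_c$.

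Here we give one. We keep the two series SQUIDs of Ref. [7], control them separately, and bias the island between them to charge degeneracy. They then form a Cooper pair transistor [11] of adjustable asymmetry. Fay *et al.* showed that asymmetry gives such a transistor a transverse coupling at an optimal point [12]. In their device the asymmetry was fixed, and the frequency changed with the coupling. We also add a third SQUID across the transistor. As in couplers that balance a direct path against a virtual one [13], it cancels the cotunneling of Cooper pairs. At the right flux, the atomic Hamiltonian becomes exactly a two-level term plus a sum of squares. This identity is the basis of our bounds.

Section II presents the circuit and the results, which are derived in Appendices A and B. Section III treats dissipation, Sec. IV gives device parameters, and Sec. V concludes.

## II. Tunable coupling

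### A. System Hamiltonian

```
 -x o---[SQUID 1]---( island, φ )---[SQUID 2]---o +x
    |                 gate n_g                  |
    +-----------------[SQUID 3]-----------------+
    +-------------------- C --------------------+
    +-------------------- L --------------------+
```
*FIG. 1. The circuit. The resonator terminals have phases $\mp x$.*

Every junction in Fig. 1 has Josephson energy $E_J$ and capacitance $C_J$. As in Ref. [7], we neglect the loop inductances of the SQUIDs. The gate capacitance is shared equally between the terminals and absorbed in $C_J$, and $C$ includes the capacitance of SQUID 3. We set $\hbar=1$ and $\varphi_0=1/2e$.

SQUID $i$ encloses a flux $\varphi_0f_i$ and acts as one junction with the signed energy $E_i=2E_J\cos(f_i/2)$. The fluxes in the two large loops, averaged over the two arms of each SQUID, are held at zero. The junction phases are then the branch phase $\pm f_i/2$. Terms linear in $\dot f_i$ cancel, so the following Lagrangian also holds for time-dependent fluxes [14]:

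$$
\begin{aligned}
\mathcal L={}&C_J\varphi_0^2\left[(\dot\phi+\dot x)^2+(\dot\phi-\dot x)^2\right]+2C\varphi_0^2\dot x^2+n_g\dot\phi-\frac{2\varphi_0^2x^2}{L}\\
&+E_1\cos(\phi+x)+E_2\cos(\phi-x)+E_3\cos2x .
\end{aligned}\tag{1}
$$

There is no $\dot\phi\dot x$ term. At $n_g=1/2$ the charging energy is $E_cn^2$, with $E_c=e^2/2C_J$ and $n\in\mathbb Z+\frac12$. The resonator has frequency $\omega_c=[L(C+C_J)]^{-1/2}$ and impedance $Z_c=\omega_cL$. Its phase is $x=\theta X$, where $X=a+a^\dagger$ and $\theta^2=e^2Z_c/2$.

Given a target atomic frequency $\omega_a$ and coupling $g$, we choose the three fluxes so that

$$
E_1=\frac{\omega_a}{2}+\frac g\theta,\qquad E_2=\frac{\omega_a}{2}-\frac g\theta,\qquad E_3=-\frac{E_1E_2}{4E_c}.\tag{2}
$$

For $0<\omega_a<4E_J$ and $E_J\le2E_c$, these values are available whenever

$$
|g|\le g_{\max}=\theta\,(2E_J-\omega_a/2).\tag{3}
$$

Define $G=2E_c$ and

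$$
w(X)=\tfrac12\left(E_1e^{ix}+E_2e^{-ix}\right)=\frac{\omega_a}{2}\cos\theta X+i\,\frac g\theta\sin\theta X .\tag{4}
$$

Since $|w|^2=(E_1^2+E_2^2+2E_1E_2\cos2x)/4$, the energy $-E_3\cos 2x$ of SQUID 3 equals $|w|^2/G$ up to a constant. Dropping constants, the full Hamiltonian is $H=K+h$, where

$$
K=\omega_ca^\dagger a,\qquad h=D-we^{i\phi}-\bar we^{-i\phi}+\frac{|w|^2}{G},\qquad D=E_c\left(n^2-\tfrac14\right).\tag{5}
$$

### B. Theoretical analysis of the coupling strength

Let $P$ project on the charge doublet $n=\pm\frac12$, and let $Q=1-P$. The next charge states lie higher by $G$. We define Pauli operators in the basis $|{\downarrow}\rangle,|{\uparrow}\rangle=(|\frac12\rangle\pm|{-\frac12}\rangle)/\sqrt2$, and extend them by zero outside the doublet. Tunneling within the doublet is then

$$
A(w)=\sigma_z\,\mathrm{Re}\,w+\sigma_y\,\mathrm{Im}\,w,\qquad \|A(w)\|=|w|.
$$

As $\theta\to0$, $w$ tends to $w_0=\omega_a/2+igX$. Our target is the Rabi Hamiltonian

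$$
H_R=K+A(w_0)=\omega_ca^\dagger a+\frac{\omega_a}{2}\sigma_z+g\,\sigma_y(a+a^\dagger),\tag{6}
$$

in which $\omega_a$ and $\omega_c$ do not depend on $g$.

We first examine the symmetry. Because $w(-X)=\bar w(X)$, the parity $\Pi:(X,n)\to(-X,-n)$ commutes with $H$. On the doublet it is the Rabi parity $-\sigma_z(-1)^{a^\dagger a}$. The terms $\sigma_zX$ and $X$, which limit the range of Ref. [7], are odd under $\Pi$ and are therefore forbidden at every $g$.

Next we consider the higher levels. In second order they lower both doublet states by $|w|^2/G$. Without SQUID 3, this would move the cavity frequency to about $\omega_c(1-4g^2/\omega_cG)^{1/2}$. Equation (2) cancels this shift for every $X$.

To go beyond perturbation theory, put $z=w/G$ and define the outward hopping operator

$$
Y|n\rangle=z|n+1\rangle\quad(n>0),\qquad Y|n\rangle=\bar z|n-1\rangle\quad(n<0).
$$

It obeys $Y^\dagger Y=|z|^2$, $QY=Y$, and $we^{i\phi}+\bar we^{-i\phi}=G(Y+Y^\dagger)-A(w)$. Hence, exactly,

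$$
h=A(w)+G\,T^\dagger T+D',\qquad T=Q-Y,\quad D'=D-GQ .\tag{7}
$$

Here $D'=0$ for $|n|\le\frac32$ and $D'\ge2G$ otherwise.

We can now state the main result. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $H$, and $\mu_0\le\mu_1\le\cdots$ those of $H_R$. Define

$$
\begin{aligned}
m_k&=\omega_a+\lfloor k/2\rfloor\omega_c,&\epsilon_k&=m_k/\omega_c+\tfrac12,\\
M_k&=\frac{2|g|}{\omega_c}+\Big(2\epsilon_k+2\sqrt{\epsilon_k^2+1}\Big)^{1/2},\quad&W_k&=\sqrt{\omega_a^2/4+g^2M_k^2}.
\end{aligned}\tag{8}
$$

*For every $|g|\le g_{\max}$ and every $k$ with $m_k<G$,*

$$
\boxed{-\delta_k-\delta_k^-\;\le\;\lambda_k-\mu_k\;\le\;\delta_k+\delta_k^+}\tag{9}
$$

*where*

$$
\begin{aligned}
\delta_k&=\theta^2M_k^2\left(\frac{\omega_a}{4}+\frac{|g|M_k}{6}\right),\qquad
\delta_k^-=\frac{m_kW_k^2}{G(G-m_k)},\\
\delta_k^+&=\frac{W_k^3}{G^2}+\frac{W_k^4}{G^3}+\frac{\omega_c}{G^2}\left(\omega_a|g|\sqrt{\epsilon_k}+g^2+\frac{\omega_a^2\theta^2}{4}\right).
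\end{aligned}\tag{10}
$$

The derivation in Appendix A keeps all charge and photon states, and it makes no assumption on $g/\omega_c$.

To cover any prescribed range $|g|\le r\omega_c$, choose $\theta=r\omega_c/(2E_J-\omega_a/2)$. At fixed $r$, $k$ and $\omega_a/\omega_c$, Eq. (9) gives

$$
\max_{|g|\le r\omega_c}\frac{|\lambda_k-\mu_k|}{\omega_c}=O\!\left(\frac{\omega_c^2}{E_J^2}+\frac{\omega_c^2}{E_c^2}\right).\tag{11}
$$

One device therefore follows the Rabi spectrum over the whole range, with the same $\omega_a$ and $\omega_c$ and no fitted parameter.

The leading error can also be found exactly. Let $\eta=\theta+\omega_c/G$ and $p=-i\partial_X$. For a nondegenerate level $\mu_k$, Appendix B gives, as $\eta\to0$,

$$
\begin{aligned}
\lambda_k-\mu_k={}&-\theta^2\Big\langle\frac{\omega_a}{4}\sigma_zX^2+\frac g6\sigma_yX^3\Big\rangle-\frac{\langle|w_0|^2A(w_0)\rangle}{G^2}\\
&+\frac{\omega_c\left(g^2+\omega_ag\langle\sigma_xp\rangle\right)}{G^2}+O(\omega_c\eta^3).
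\end{aligned}\tag{12}
$$

The averages are taken in the Rabi eigenstate. At $g=0$ the linear coupling vanishes exactly, while a two-photon term of size $\omega_a\theta^2$ remains. It is included in Eq. (9).

### C. Fast switching

Let the fluxes follow Eq. (2) with a piecewise smooth $g(t)$. Let $\psi(t)$ and $u(t)$ evolve under $H(t)$ and $H_R(t)$ from the same state in the range of $P$. Put $\mathcal N=\sup_{s\le t}\|(a^\dagger a+1)^2u(s)\|$, and let $\mathrm{Var}\,g$ be the total variation of $g$ on $[0,t]$, jumps included. For $\theta\le1$ and $G\ge\omega_c$, Appendix B shows that

$$
\|\psi(t)-u(t)\|\le c_0\,\mathcal N\left[\frac{\omega_c+\mathrm{Var}\,g}{G}+\omega_ct\left(\theta^2+\frac{\omega_c^2}{G^2}\right)\right].\tag{13}
$$

The constant $c_0$ depends only on $\omega_a/\omega_c$ and $\max|g|/\omega_c$. The switching rate does not appear, so the result covers the fast tuning that Ref. [7] left open.

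The leakage out of the doublet has a separate bound with no undetermined constant:

$$
\|Q\psi\|\le\frac{\|H\psi\|+\|w\psi\|}{G}.\tag{14}
$$

In Sec. IV we use it to control the leakage at all times after a sudden switch.

### D. Several atoms

Connect $N$ transistors across the same resonator, each with its own $\omega_{a,j}$ and $g_j$. One sufficiently large SQUID 3, with $E_3=-\sum_jE_{1,j}E_{2,j}/4E_c$, compensates all of them. The kinetic energy still has no cross terms, so $H=K+\sum_jh_j$. The target is the Dicke Hamiltonian

$$
K+\sum_j\left(\frac{\omega_{a,j}}{2}\sigma_z^{(j)}+g_j\sigma_y^{(j)}X\right).\tag{15}
$$

It has no $X^2$ term, and it lacks the direct atom-atom interaction of capacitively coupled charge qubits [15]. Equation (9) extends to this case with the errors summed over the atoms, in the form given in Appendix A.

For identical atoms with $g_j=g/\sqrt N$ and $\theta=\theta_1/\sqrt N$, the ground-state energy per atom differs from that of Eq. (15) by $O(\omega_c\theta_1^2+\omega_c^3/G^2)$, uniformly in $N$. Circuits with a superradiant transition are already known [16]. The additions here are individual tunability and the error bound.

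## III. Dissipation of the qubit

We use the noise models of Refs. [7, 17] and the parameters of Sec. IV. The times below are estimates within those models.

### A. Relaxation time $T_1$

A flux line with mutual inductance $M_b$ and impedance $Z_R$ has the noise spectrum $2M_b^2\omega/Z_R$. The derivative of the Josephson energy with respect to any reduced flux has norm at most $2E_J$. At every $g$, the golden-rule rate per line therefore satisfies

$$
\Gamma^{(\Phi)}\le\frac{8E_J^2M_b^2\,\omega}{\varphi_0^2Z_R}.
$$

For $\omega=\omega_c$ and $Z_R=50\,\Omega$, the corresponding time is about 6 ms at the value $M_b=40\,\Phi_0/\mathrm A$ of Ref. [7]. It is about $10\,\mu$s at $M_b=10^3\,\Phi_0/\mathrm A$.

A gate line of capacitance $C_g$ relaxes the bare atom at the rate $2\omega_aZ_Re^2(C_g/4C_J)^2$. This gives $65\,\mu$s for $C_g/4C_J=0.01$. Intrinsic charge fluctuators are not included and may dominate.

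### B. Pure dephasing time $T_\varphi$

The parity $\Pi$ reverses the gate offset $\delta n_g$ and the offsets of both large-loop fluxes. Every nondegenerate level of $H$ is therefore stationary in these three parameters at every $g$.

The remaining noise acts mainly through $\omega_a$. By the Hellmann-Feynman theorem, no Rabi transition moves faster than $\omega_a$ does, so the next two estimates apply along the whole sweep.

The SQUID fluxes obey $|\partial\omega_a/\partial f_{1,2}|\le E_J$. A $1/f$ amplitude $A_\Phi=10^{-6}\Phi_0$ gives $T_\varphi\gtrsim\varphi_0/(2E_JA_\Phi)\approx0.5\,\mu$s.

A gate offset adds $-E_c\,\delta n_g\,\sigma_x$ to Eq. (6). After a rotation about $\sigma_y$, this only replaces $\omega_a$ by $(\omega_a^2+4E_c^2\delta n_g^2)^{1/2}$. The second-order estimate of Ref. [17] gives $T_\varphi\approx\omega_a/(\pi E_cA_c/e)^2\approx0.6\,\mu$s for $A_c=10^{-4}e$.

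These times span several hundred cavity periods. They are shorter than the $10\,\mu$s quoted in Ref. [7], and we claim no improvement in coherence.

## IV. Estimation of device parameters

We take $E_J/2\pi=25$ GHz and $E_c/2\pi=50$ GHz, corresponding to junctions of 50 nA and 0.39 fF. We choose $\omega_a/2\pi=\omega_c/2\pi=1$ GHz and $Z_c=4\,\Omega$, so that $L=0.64$ nH and $C=40$ pF. Then $\theta^2=4.87\times10^{-4}$, $G=100\,\omega_c$, and $g_{\max}=1.09\,\omega_c$. At $g=\omega_c$, Eq. (2) requires $(E_1,E_2,E_3)/2\pi=(45.8,-44.8,10.3)$ GHz.

Evaluating Eq. (10) gives the following guaranteed limits on $|\lambda_k-\mu_k|/\omega_c$.

| $\lvert g\rvert/\omega_c$ up to | lowest two levels | lowest six levels |
|---|---|---|
| 0.1 | 0.12% | 0.26% |
| 0.5 | 0.42% | 0.91% |
| 1 | 2.1% | 4.1% |

These limits are conservative. To estimate the actual error in the deep-strong regime, we evaluate Eq. (12) in displaced oscillator states. The relative change of the ladder spacing is $2\theta^2g^2/\omega_c^2+12g^4/(\omega_cG)^2$. This is about 0.2% at $g=\omega_c$, against 2% without SQUID 3. Greater accuracy or range requires a smaller $\omega_c$ relative to $E_J$ and $E_c$.

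Now start from any qubit state with the cavity in vacuum, and switch suddenly to $g=\omega_c$. The conserved quantities satisfy $\|H\psi\|\le1.61\,\omega_c$ and $\langle H\rangle\le0.513\,\omega_c$. Equation (A1) then gives $\|X\psi\|\le5.18$, so $\|w\psi\|\le5.21\,\omega_c$. By Eq. (14), the probability outside the doublet stays below 0.5% at all later times.

All the bounds concern the lumped Hamiltonian (5). Unequal junctions within a SQUID would exclude a window of $E_i$ around zero. Quasiparticles are also outside the model. The island must keep its charge parity during a run. In aluminum, $G$ is comparable to the pair-breaking energy, so $E_3$ would have to be calibrated.

## V. Conclusion

We have given a circuit and a closed-form flux law that tune a purely transverse coupling through zero and into the deep-strong regime. The full multilevel Hamiltonian follows a Rabi model with fixed atomic and cavity frequencies. Its spectral error is explicit and of second order in $\omega_c/E_J$ and $\omega_c/E_c$. The reduction survives sudden switching, and the spectral bound extends to a Dicke model with individually tunable couplings.

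## Appendix A: Derivation of the spectral bound

We represent states as functions of $X$ with values in the charge space, so that $K=\omega_c(-\partial_X^2+X^2/4-1/2)$. A prime on a function denotes $\partial_X$. Since $w$ is bounded, $H$ is self-adjoint on the domain of $K+D$ and has discrete spectrum. We use the min-max principle and a standard localization identity [18].

**Moments of the field.** Let $\tilde H$ be either $H$ or $H_R$. Put $s=g^2/\omega_c+(\omega_a+\omega_c)/2$ and $F=|X|-2|g|/\omega_c$. Equation (7) gives $h\ge-|w|$, and $|w|\le|w_0|\le\omega_a/2+|g||X|$. Hence

$$
\tilde H+s\ge\omega_c\left(-\partial_X^2+F^2/4\right)\ge0.\tag{A1}
$$

At $\omega_a=0$ the Rabi levels are $\lfloor k/2\rfloor\omega_c-g^2/\omega_c$. The $\sigma_z$ term moves each by at most $\omega_a/2$. Thus $\mu_k+s\le\omega_c\epsilon_k$ and $\mu_k-\mu_0\le m_k$.

Let $\psi$ be a normalized combination of eigenvectors of $\tilde H$ with eigenvalues at most $\mu_k$. Then $\|(\tilde H+s)\psi\|\le\omega_c\epsilon_k$, and Eq. (A1) gives $\|\psi'\|^2\le\epsilon_k$. Integration by parts gives

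$$
\mathrm{Re}\langle F^2\psi,(\tilde H+s)\psi\rangle=\langle F\psi,(\tilde H+s)F\psi\rangle-\omega_c\|F'\psi\|^2 .
$$

Here $|F'|=1$ almost everywhere. With $y=\|F^2\psi\|$, the Cauchy-Schwarz inequality and Eq. (A1) give $\epsilon_ky\ge y^2/4-1$. Therefore $y\le2\epsilon_k+2\sqrt{\epsilon_k^2+1}$.

Minkowski's inequality now yields $\langle X^4\rangle\le M_k^4$ and $\langle|w_0|^4\rangle\le W_k^4$. Taylor's theorem gives $|w-w_0|\le\theta^2(\omega_aX^2/4+|g||X|^3/6)$. By Hölder's inequality,

$$
\langle|w-w_0|\rangle\le\delta_k,\qquad\langle|w|^q\rangle\le W_k^q\quad(q=2,3,4).\tag{A2}
$$

**Lower bound.** We may assume $\lambda_k\le\mu_k$, since otherwise there is nothing to prove. In the span of the first $k+1$ eigenvectors of $H$, choose a unit vector $\psi$ with $P\psi$ orthogonal to the first $k$ eigenvectors of $H_R$. Equations (7) and (A2), together with $K\ge0\ge\mu_0$, give

$$
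\begin{aligned}
\lambda_k&\ge\langle P\psi,H_RP\psi\rangle+\langle Q\psi,KQ\psi\rangle+G\|T\psi\|^2-\delta_k\\
&\ge\mu_k-(\mu_k-\mu_0)\|Q\psi\|^2+G\|T\psi\|^2-\delta_k .
\end{aligned}\tag{A3}
$$

Since $Q=T+Y$, we have $\|Q\psi\|\le\|T\psi\|+W_k/G$. For $m_k<G$,

$$
\min_\tau\left[G\tau^2-m_k(\tau+W_k/G)^2\right]=-\delta_k^- .
$$

This proves the left side of Eq. (9).

**Upper bound.** Let $V=c\,(1+Y)P$ with $c=(1+|z|^2)^{-1/2}$. At each $X$, this is an isometry on the doublet. Since $T(1+Y)P=-Y^2P$ and $D'V=0$,

$$
V^\dagger hV=c^2\left[A(w)+G|z|^4\right]\le A(w_0)+|w-w_0|+\frac{|w|^3}{G^2}+\frac{|w|^4}{G^3}.\tag{A4}
$$

The columns of $V$ are $c(1,z)$ and $c(1,\bar z)$, supported on disjoint charge states. Therefore $\|V'\|\le|z'|$ and $\|V^\dagger V'\|\le|\mathrm{Im}\,\bar zz'|$. Equation (4) gives $\mathrm{Im}\,\bar ww'=\omega_ag/2$ and $|w'|^2\le g^2+\omega_a^2\theta^2/4$. For a unit vector $u$ it follows that

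$$
\|(Vu)'\|^2-\|u'\|^2\le\frac{\omega_a|g|\,\|u'\|+g^2+\omega_a^2\theta^2/4}{G^2}.\tag{A5}
$$

Take $u$ in the span of the first $k+1$ eigenvectors of $H_R$. Equations (A2), (A4) and (A5) give $\langle Vu,HVu\rangle\le\mu_k+\delta_k+\delta_k^+$. The vectors $Vu$ span a space of dimension $k+1$, so the min-max principle proves the right side of Eq. (9).

**Several atoms.** The moment bound holds with $\omega_a$ and $|g|$ replaced by $\sum_j\omega_{a,j}$ and $\sum_j|g_j|$ in $\epsilon_k$ and $M_k$. Indeed, the two extremal configurations of the $\sigma_y^{(j)}$ supply the two ladders used to bound $\mu_k$.

For the lower bound, put $P=\prod_jP_j$. The operator $K+\sum_jA(w_{0,j})$ commutes with every $P_j$. In a sector where some atoms are outside their doublets, it is the Dicke Hamiltonian of the others. Its minimum there is at least $\mu_0$, because restoring the missing atoms in the maximally mixed state adds no energy. Since $\|Q\psi\|^2\le\sum_j\|Q_j\psi\|^2$, the minimization after Eq. (A3) applies to each atom separately.

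For the upper bound, use $V=\bigotimes_jV_j$. Then $V^\dagger V'=\sum_jV_j^\dagger V_j'$ and $\|V'\|^2\le N\sum_j|z_j'|^2$.

Thus Eq. (9) holds with Eq. (10) summed over the atoms, each with its own $\omega_{a,j}$ and $g_j$ and the common $\epsilon_k$ and $M_k$. The terms $g_j^2+\omega_{a,j}^2\theta^2/4$ are multiplied by $N$. In $\delta_k^-$ and in the condition $m_k<G$, one may use $\mu_k-\mu_0$ for $m_k$.

For the ground state this gives $\delta_0^-=0$. In the scaling of Sec. II D, both $\epsilon_0$ and $M_0^2$ are $O(N)$. Each summand is then $O(\omega_c\theta_1^2+\omega_c^3/G^2)$ uniformly in $N$.

## Appendix B: Derivation of the dynamical bounds and the leading error

**Approximate solution.** Write $A_0=A(w_0)$. In the spirit of a Schrieffer-Wolff expansion [19], define

$$
\chi=(1+Y+\Xi)u,\qquad\Xi=\frac{Y^2}{3}-\frac{[K,Y]-YA_0}{G}.
$$

Equation (7) gives $h(1+Y)u=A(w)u-GY^2u+G|z|^2Yu$. Using $i\dot u=H_Ru$, we find

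$$
(H-i\partial_t)(1+Y)u=\left[A(w-w_0)+G|z|^2Y-i\dot Y\right]u+\left\{[K,Y]-YA_0-GY^2\right\}u .
$$

The first two terms in braces lie at $|n|=\frac32$, where $D=G$. The third lies at $|n|=\frac52$, where $D=3G$. Hence $D\,\Xi u$ cancels the braces, and the residual $\rho=(H-i\partial_t)\chi$ is

$$
\rho=\left[A(w-w_0)+G|z|^2Y-i\dot Y+(H-D)\Xi-\Xi H_R-i\dot\Xi\right]u .\tag{B1}
$$

Below, $\lesssim$ hides constants that depend only on $\omega_a/\omega_c$ and $\max|g|/\omega_c$. For $\theta\le1$ and $j\ge1$,

$$
|w|\lesssim\omega_c(1+|X|),\quad|\partial_X^jw|\lesssim\omega_c,\quad|\dot w|\le|\dot g||X|,\quad|\partial_X^j\dot w|\le|\dot g| .
$$

Count $X$ and $\partial_X$ as having degree one. Then $G^2\Xi$ is independent of $G$ and has degree at most two, and every term of Eq. (B1) has degree at most four. Any such monomial applied to $u$ has norm $\lesssim\mathcal N$. Therefore

$$
\|\rho\|\lesssim\mathcal N\left(\omega_c\theta^2+\frac{\omega_c^3}{G^2}+\frac{|\dot g|}{G}\right),\qquad\|\chi-u\|\lesssim\frac{\mathcal N\omega_c}{G}.\tag{B2}
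$$

A jump $\Delta g$ changes $\chi$ by $\lesssim\mathcal N|\Delta g|/G$. Between jumps, Duhamel's formula shows that $\|\psi-\chi\|$ grows by at most $\int\|\rho\|\,dt$. Adding these contributions and $\|\chi-u\|$ at both ends proves Eq. (13).

The commutator $[(a^\dagger a+1)^2,X]$ has degree three. By Gronwall's inequality, $\mathcal N$ is thus bounded in terms of its initial value and $t\max|g|$, independently of the switching rate.

**Leading error.** Let $g$ be constant, and let $u$ be the eigenvector of a nondegenerate $\mu_k$. Then $(H-\mu_k)\chi=\rho=O(\omega_c\eta^2)$ and $\chi=u+O(\eta)$.

By Eq. (9), a fixed interval around $\mu_k$ contains only the eigenvalue $\lambda_k$ when $\eta$ is small. The Kato-Temple inequality [20] bounds the difference between such an eigenvalue and a Rayleigh quotient by the squared residual, divided by the distance from the quotient to the ends of the interval. Hence $\lambda_k-\mu_k=\mathrm{Re}\langle u,\rho\rangle+O(\omega_c\eta^3)$. Equation (B1) gives

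$$
P\rho=\left(A(w-w_0)-|z|^2A_0+Y^\dagger[K,Y]\right)u .
$$

Integration by parts gives

$$
\mathrm{Re}\langle u,Y^\dagger[K,Y]u\rangle=\omega_c\|Y'u\|^2+\omega_c\,\mathrm{Re}\langle(Y^\dagger Y'-Y'^\dagger Y)u,u'\rangle .
$$

On the doublet, $Y^\dagger Y'-Y'^\dagger Y=i\sigma_x\omega_ag/G^2$. Expanding $w$ in $\theta$ yields Eq. (12).

**Leakage.** Let $v=Q\psi$. The vectors $Tv$ and $v$ agree at $|n|=\frac32$, and $D'\ge2G$ on the rest of the range of $Q$. Equation (7) therefore gives $\langle v,Hv\rangle\ge G\|v\|^2$. Since $QHP=-GYP$,

$$
G\|v\|^2\le\mathrm{Re}\langle v,H\psi+GYP\psi\rangle\le\|v\|\left(\|H\psi\|+\|w\psi\|\right).
$$

This is Eq. (14).

## Appendix C: Cavity frequency in the circuit of Ref. [7]

At $f=\pi$, the Josephson terms of Ref. [7] are constant. In the notation of that paper, the remaining potential is

$$
\frac{\varphi_0^2}{L_0}\left(\frac{\varphi_-}{2}-\phi_+\right)^2+\frac{2\varphi_0^2}{L_r}\phi_+^2 ,
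$$

where $\varphi_-$ is the cavity coordinate. The two-level projection freezes the atomic coordinate $\phi_+$ in its ground state and gives the frequency $\omega_c$.

Letting $\phi_+$ follow its minimum instead multiplies the cavity stiffness by $2L_0/(2L_0+L_r)$, and can only add kinetic energy. By Rayleigh's principle, the lower normal frequency is at most $\omega_c\sqrt{2L_0/(2L_0+L_r)}$. For the values $L_0=0.0619$ nH and $L_r=12.29$ nH used there, this is $0.10\,\omega_c$.
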